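# Approximate solutions of the pentagon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the pentagon equation is stable neither in the Hamming metric nor in the normalized Hilbert–Schmidt metric. Under a cancellation condition, we classify its approximate solutions in permutations by reconstructing from each of them a finite group that is almost the product of two subgroups. Under the same condition, the threshold of stability on an $n$-element set has order exactly $1/n$.

## 1. Introduction

Let $K$ be a finite-dimensional vector space and $U$ an invertible operator on $K\otimes K$ satisfying the pentagon equation
$$U_{23}U_{13}U_{12}=U_{12}U_{23}. \tag{1.1}$$
Then $U$ comes from a finite-dimensional Hopf algebra [2], [8], [13]. When $U$ is induced by a permutation of $X\times X$ for a finite set $X$, it comes from an exact factorization of a finite group (cf. [3], [6], [7], [10]).

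The stability problem asks whether an approximate solution of (1.1) lies near an exact one, with bounds independent of the dimension. Statements of this kind hold for commuting permutations [1], for actions of finite groups [4], for $C^*$-algebras [11], and for the associative law in Latin squares (see the introduction of [9]). As far as we know, the problem has not been treated for the pentagon equation in the Hamming or Hilbert–Schmidt metric.

We show that the answer is negative in both metrics. There are permutations of $X\times X$, with $|X|=n$, which violate (1.1) on only a proportion $O(1/n)$ of all triples, and which are asymptotically orthogonal to every unitary solution with $\dim K=o(n^2)$. We also identify the structure that replaces an exact factorization. It is a finite group $G$ with subgroups $A,B$ such that $A\cap B=1$ and $AB$ is almost all of $G$. This gives a finite, quantitative counterpart of the theorem of Baaj and Skandalis [3] on exact measurable solutions.

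The classification and the positive stability result concern permutations, and they assume approximate right cancellation. Exact finite solutions always have right cancellation [6], but we have not proved that approximate ones do. The instability theorem is unconditional.

Section 2 fixes the terminology and describes the solutions attached to $(G,A,B)$. Section 3 reconstructs the group, and Section 4 determines the threshold.

All sets below are finite and non-empty. Random elements are uniform and independent, $\mathbb E$ denotes the mean, and the constants in $O(\cdot)$ are absolute. We write $\partial(f,f')$ for the proportion of points at which two maps differ. This is a bi-invariant metric on $\mathrm{Sym}(X)$. The Hilbert–Schmidt norm $\|\cdot\|_2$ is not normalized.

## 2. Preliminary

Let $|X|=n$ and $s\in\mathrm{Sym}(X^2)$, and write $s(x,y)=(x\cdot y,\,x*y)$. The *defect* and the *degeneracy* of $s$ are
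$$\mathrm{def}(s)=\partial(s_{23}s_{13}s_{12},\,s_{12}s_{23}),\qquad
\deg(s)=1-n^{-2}\,\bigl|\{(x\cdot y,\,y)\mid x,y\in X\}\bigr|.$$
Thus $\deg(s)=0$ means right cancellation. We call $s$ *exact* if $\mathrm{def}(s)=0$.

Let $Y$ be another set, which may meet $X$, and let $s_0$ be a partially defined map $Y^2\to Y^2$. We say that $s$ and $s_0$ are *$\delta$-close* if they are both defined and equal on at least $(1-\delta)\max(|X|,|Y|)^2$ pairs.

We label the steps of the left-hand side of (1.1) by
$$(x_{012},x_{023},x_{034})\mapsto(x_{013},x_{123},x_{034})\mapsto(x_{014},x_{123},x_{134})\mapsto(x_{014},x_{124},x_{234}). \tag{2.1}$$
The equation holds at this triple if and only if there is an element $x_{024}$ such that
$$s(x_{ijk},x_{ikl})=(x_{ijl},x_{jkl})\qquad(0\le i<j<k<l\le4). \tag{2.2}$$

We use two known results.

**(A)** ([8], [13]; for unitaries [2]) If $U\in GL(K\otimes K)$ satisfies (1.1), then $K$ is a Hopf module over a finite-dimensional Hopf algebra $H$, and $U$ is, up to the flip, the action of the canonical element of $H\otimes H^*$. Hopf modules are free, so $\dim H\le\dim K$. Hence $U$ is a sum of at most $\dim K$ operators of the form $a\otimes b$.

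**(B)** (Becker–Chapman [4]) Let $G$ be a finite group and let $\rho\colon G\to\mathrm{Sym}(X)$ satisfy $\partial(\rho(\gamma\gamma'),\rho(\gamma)\rho(\gamma'))\le\delta$ for all $\gamma,\gamma'$. Then there is a $G$-set $X'\supseteq X$ with $|X'|\le(1+O(\delta))n$ such that, for each $\gamma$, we have $\rho(\gamma)x=\gamma x$ for all but $O(\delta)n$ points $x\in X$.

A *near factorization* consists of

- a finite group $G$ and subgroups $A,B$ with $A\cap B=1$;
- a $G$-set $Y$ and $G$-maps $l\colon Y\to G/A$ and $r\colon Y\to G/B$.

Its *deficiency* is $\eta=1-|A||B|/|G|$. Define partial maps $\kappa\colon Y\to B$ and $\alpha\colon Y\to A$ by
$$l(u)=\kappa(u)A,\qquad r(y)=\alpha(y)B .$$
The fibers of a $G$-map onto a transitive $G$-set have equal size, so each of $\kappa,\alpha$ is defined on a proportion $1-\eta$ of $Y$. Moreover,
$$\alpha(ay)=a\alpha(y),\qquad \kappa(bu)=b\kappa(u)\qquad(a\in A,\ b\in B). \tag{2.3}$$
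Following the construction in [3], [10], we put
$$s_0(x,y)=(u,v),\qquad u=\alpha(y)x,\quad v=\kappa(u)^{-1}y. \tag{2.4}$$
This map is injective, and it is defined on a proportion $(1-\eta)^2$ of $Y^2$. If $\kappa(x)$ and $\alpha(v)$ are also defined, then
$$\alpha(y)\kappa(x)=\kappa(u)\alpha(v). \tag{2.5}$$
Indeed, both sides are elements $\gamma$ with $\gamma A=l(u)$ and $\gamma B=r(y)$, and there is at most one such element.

Suppose that the three steps of (2.1) are defined for $s_0$. Write $\alpha_{ijk}=\alpha(x_{ijk})$ and $\kappa_{ijk}=\kappa(x_{ijk})$, and set $x_{024}=\alpha_{034}x_{023}$. Applying (2.5) to the second step gives
$$x_{024}=\alpha_{034}\kappa_{013}x_{123}=\kappa_{014}\alpha_{134}x_{123}=\kappa_{014}x_{124}.$$
By (2.3), $\alpha_{024}=\alpha_{034}\alpha_{023}$ and $\kappa_{024}=\kappa_{014}\kappa_{124}$. Substituting in (2.4), we get
$$s_0(x_{023},x_{034})=(x_{024},x_{234}),\qquad s_0(x_{012},x_{024})=(x_{014},x_{124}).$$
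So (2.2) holds.

Now let $s$ be any permutation of $Y^2$ extending $s_0$. For a random triple, each of the three arguments of $s$ in (2.1) is uniformly distributed. Therefore
$$\mathrm{def}(s)\le6\eta,\qquad\deg(s)\le2\eta. \tag{2.6}$$

## 3. The reconstruction of the group

We prove the converse of (2.6). The following lemma uses the device of multiplying clusters of almost equivariant permutations, as in Kun and Thom [12].

Let $k\in\{1,2\}$, and let $\mathrm{Sym}(X)$ act diagonally on $X^k$. For $g\colon X^k\to\mathrm{Sym}(X)$ and $h\in\mathrm{Sym}(X)$, put
$$E_g(h)=\mathbb E_t\,\partial\bigl(hg(t),\,g(ht)\bigr).$$
By bi-invariance,
$$E_g(hh')\le E_g(h)+E_g(h'),\qquad E_g(h^{-1})=E_g(h). \tag{3.1}$$

**Lemma 3.1.** *Suppose that $\mathbb E_t\,E_g(g(t))\le\delta\le10^{-5}$. Then there are a finite group $\Gamma$ and maps $\rho\colon\Gamma\to\mathrm{Sym}(X)$ and $\iota\colon X^k\to\Gamma$ with the following properties.*

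1. *For all $\gamma,\gamma'$, we have $E_g(\rho(\gamma))=O(\delta)$ and $\partial(\rho(\gamma\gamma'),\rho(\gamma)\rho(\gamma'))=O(\delta)$. If $\gamma\ne\gamma'$, then $\partial(\rho(\gamma),\rho(\gamma'))\ge9/10$.*
2. *Every $h\in\mathrm{Sym}(X)$ is within $O(E_g(h)+\delta)$ of some $\rho(\gamma)$. Also $\mathbb E_t\,\partial(g(t),\rho(\iota(t)))=O(\delta)$.*
3. *For each $\gamma$, we have $\iota(\rho(\gamma)t)=\gamma\,\iota(t)$ with probability $1-O(\delta)$. The distribution of $\iota(t)$ is within $O(\delta)$ of the uniform distribution on $\Gamma$ in total variation.*

*Proof.* Write $E=E_g$ and $d=\partial(h,1)$. A proportion $(1-d)^k$ of the tuples $t$ is fixed by $h$, and each of these contributes $d$ to $E(h)$. Hence $d(1-d)^2\le E(h)$. It follows that
$$E(h)\le\tfrac1{200}\quad\Longrightarrow\quad \partial(h,1)\le2E(h)\ \text{ or }\ \partial(h,1)\ge\tfrac9{10}. \tag{3.2}$$

Let $\Sigma=\{h\mid E(h)\le20\delta\}$. For any $h\in\mathrm{Sym}(X)$, Markov's inequality provides a tuple $t$ with
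$$E(g(t))\le10\delta,\qquad E(g(ht))\le10\delta,\qquad\partial(hg(t),g(ht))\le2E(h).$$
Then $g(ht)g(t)^{-1}\in\Sigma$ by (3.1). Thus
$$\text{every $h$ is within $2E(h)$ of an element of $\Sigma$.} \tag{3.3}$$

By (3.1) and (3.2), the distance between two elements of $\Sigma$ is either at most $80\delta$ or at least $9/10$. The first alternative is therefore an equivalence relation. Let $\Gamma$ be the set of its classes, and let $\rho$ choose representatives.

For $h,h'\in\Sigma$, define $[h][h']$ to be the class of an element of $\Sigma$ within $80\delta$ of $hh'$. Such an element exists by (3.3). Different choices give elements at distance at most $320\delta$, and so do the two bracketings of a triple product. Hence the product is well defined and associative. The unit is $[1]$ and the inverse of $[h]$ is $[h^{-1}]$. This proves (1).

The first assertion of (2) follows from (3.3). The second follows if we choose $\iota(t)$ so that $\rho(\iota(t))$ is nearest to $g(t)$.

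By (1) and (2), the mean distance between $\rho(\gamma\,\iota(t))$ and $\rho(\iota(\rho(\gamma)t))$ is $O(\delta)$. This distance is always $0$ or at least $9/10$, which gives the first assertion of (3). In particular, the distribution of $\iota(t)$ is within $O(\delta)$ of each of its left translates. Averaging over $\gamma$ gives the second. $\square$

Now let $s\in\mathrm{Sym}(X^2)$ satisfy $\mathrm{def}(s)\le\varepsilon$ and $\deg(s)\le\varepsilon$, where $\varepsilon$ is below a sufficiently small absolute constant.

The bound on $\deg(s)$ allows us to choose permutations $R_y$ of $X$ such that $R_yx=x\cdot y$ outside a proportion $\varepsilon$ of the pairs. For a pair where this holds, put $(u,v)=s(x,y)$. Then $(u,y)$ determines the pair, and so does $(u,v)$. For fixed $u$, the correspondence $v\mapsto y$ is thus a partial injection, which we extend to a permutation $K_u$.

We replace $s$ by the permutation
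$$(x,y)\mapsto(u,v),\qquad u=R_yx,\quad y=K_uv. \tag{3.4}$$
This changes $s$ by at most $\varepsilon$, and the new defect is at most $6\varepsilon$.

At a triple where the pentagon equation holds, (2.2) reads
$$x_{ijl}=R_{x_{ikl}}x_{ijk},\qquad x_{ikl}=K_{x_{ijl}}x_{jkl}.$$
Computing $x_{014}$, $x_{034}$ and $x_{024}$ in two ways each, we find
$$\begin{aligned}
R_{x_{034}}R_{x_{023}}\,x_{012}&=R_{x_{024}}\,x_{012},\\
K_{x_{014}}K_{x_{124}}\,x_{234}&=K_{x_{024}}\,x_{234},\\
K_{x_{014}}R_{x_{134}}\,x_{123}&=R_{x_{034}}K_{x_{013}}\,x_{123}.
\end{aligned}$$
Write $\approx$ when the distance, averaged over all parameters, is $O(\varepsilon)$. Since each triple in (2.1) is uniformly distributed, these three identities give
$$R_wR_y\approx R_{R_wy},\qquad K_wK_u\approx K_{K_wu}, \tag{3.5}$$
$$g(u,y):=K_uR_{K_u^{-1}y}\ \approx\ R_yK_{R_y^{-1}u}. \tag{3.6}$$

By (3.5), we have $K_{K_wu}^{-1}K_wy=K_u^{-1}y$ with probability $1-O(\varepsilon)$. Hence $g(K_wu,K_wy)\approx K_w\,g(u,y)$. The same argument with the right-hand side of (3.6) gives $g(R_wu,R_wy)\approx R_w\,g(u,y)$. In other words,
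$$\mathbb E_w\,E_g(K_w)=O(\varepsilon),\qquad\mathbb E_w\,E_g(R_w)=O(\varepsilon). \tag{3.7}$$

By (3.1) and (3.7), Lemma 3.1 applies to $g$ with $\delta=O(\varepsilon)$. By (3.5), it also applies to $y\mapsto R_y$ and to $u\mapsto K_u$. We denote the three resulting systems $(\Gamma,\rho,\iota)$ by
$$(G,\rho,\iota),\qquad(A,\rho_A,\alpha),\qquad(B,\rho_B,\kappa).$$

Fix $a\in A$ and write $y'=\rho_A(a)y$. The mean over $y$ of
$$\partial(\rho_A(a)R_y,R_{y'})+E_g(R_y)+E_g(R_{y'})$$
is $O(\varepsilon)$, so we may choose $y$ for which this sum is $O(\varepsilon)$. Then $\rho_A(a)$ is within $O(\varepsilon)$ of $R_{y'}R_y^{-1}$. By Lemma 3.1(2), it is therefore within $O(\varepsilon)$ of $\rho(\gamma)$ for some $\gamma\in G$. By Lemma 3.1(1), $\gamma$ is unique and $a\mapsto\gamma$ is an injective homomorphism. We regard $A$, and likewise $B$, as a subgroup of $G$.

Apply (B) to $\rho$ to obtain a $G$-set $X'\supseteq X$. Extend $\alpha,\kappa$ to $X'$ and $\iota$ to $X'^2$ arbitrarily. For any fixed $a\in A$ and $\gamma\in G$, and for random arguments in $X'$, the following hold with probability $1-O(\varepsilon)$:
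$$R_yx=\alpha(y)x,\qquad K_uv=\kappa(u)v, \tag{3.8}$$
$$\alpha(ay)=a\alpha(y),\qquad\iota(\gamma u,\gamma y)=\gamma\,\iota(u,y), \tag{3.9}$$
$$\iota(u,y)=\kappa(u)\,\alpha\bigl(\kappa(u)^{-1}y\bigr)=\alpha(y)\,\kappa\bigl(\alpha(y)^{-1}u\bigr). \tag{3.10}$$
Here (3.8) and (3.9) come from parts (2) and (3) of the lemma. For (3.10), note that by (3.6) and (3.8) the images under $\rho$ of the three elements are at mean distance $O(\varepsilon)$. Distinct elements of $G$ have images at distance at least $9/10$, so the three elements coincide with probability $1-O(\varepsilon)$.

We make these maps exactly equivariant by majority vote (cf. [5]). Let $f$ be a map between $\Gamma$-sets such that $f(\gamma x)=\gamma f(x)$ outside a proportion $\delta$ of the pairs $(\gamma,x)$. Let $\bar f(x)$ be the value that $\gamma^{-1}f(\gamma x)$ takes for more than half of the $\gamma\in\Gamma$, if there is one. Then the domain of $\bar f$ is $\Gamma$-stable and $\bar f$ is equivariant. By Markov's inequality, $\bar f$ is defined and equal to $f$ outside a proportion $2\delta$ of the points.

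We first apply this to $\alpha$, with $\Gamma=A$. For $b\in B$ and $c\in A\cap B$,
$$bc\,\bar\alpha\bigl((bc)^{-1}y\bigr)=b\,\bar\alpha(b^{-1}y)$$
whenever either side is defined. So for fixed $y$, the expression $b\,\bar\alpha(b^{-1}y)$ takes at most $|B|/|A\cap B|$ values as $b$ runs over $B$.

Since $\kappa(u)^{-1}y$ is uniformly distributed, we may replace $\alpha$ by $\bar\alpha$ in the middle term of (3.10). Consequently there is a $y$ such that, for all but a proportion $O(\varepsilon)$ of the points $u$, the element $\kappa(\alpha(y)^{-1}u)$ lies in a fixed set of size at most $|B|/|A\cap B|$. But its distribution is within $O(\varepsilon)$ of the uniform distribution on $B$. Hence $1/|A\cap B|\ge1-O(\varepsilon)$, and
$$A\cap B=1.$$
Similarly, $\iota(u,y)$ is almost uniform on $G$, and it lies in $AB$ with probability $1-O(\varepsilon)$. Hence
$$|A||B|\ge(1-O(\varepsilon))\,|G|.$$

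Finally, put $l_0(u)=\kappa(u)A$ and $r_0(y)=\alpha(y)B$. By (3.10), with probability $1-O(\varepsilon)$ these equal $\iota(u,y)A$ and $\iota(u,y)B$ respectively. By (3.9), both maps are then $G$-equivariant outside a proportion $O(\varepsilon)$ of the pairs.

Let $l=\bar l_0$ and $r=\bar r_0$, and let $Y\subseteq X'$ be their common domain. Then $(G,A,B,Y,l,r)$ is a near factorization. The partial maps attached to it in Section 2 coincide with our $\kappa$ and $\alpha$ wherever $l=l_0$ and $r=r_0$. By (3.4) and (3.8), its map $s_0$ is therefore $O(\varepsilon)$-close to $s$.

When $\varepsilon$ is not small, the same conclusion holds trivially with a large constant. We have proved the following.

**Theorem 3.2.** *There is an absolute constant $C$ with the following property. Every $s\in\mathrm{Sym}(X^2)$ with $\mathrm{def}(s)\le\varepsilon$ and $\deg(s)\le\varepsilon$ is $C\varepsilon$-close to the map (2.4) of a near factorization of deficiency at most $C\varepsilon$.*

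*Conversely, for a near factorization of deficiency $\eta$, every permutation extending (2.4) has defect at most $6\eta$ and degeneracy at most $2\eta$.*

## 4. The threshold of stability

Suppose first that $C\varepsilon<1/(2n)$ in Theorem 3.2, and put $M=\max(n,|Y|)$. Closeness gives
$$|X\cap Y|^2\ge(1-C\varepsilon)M^2,$$
so $M\le2n$. If $|X\cap Y|\le M-1$, the same inequality would give $C\varepsilon\ge1/M$, which is impossible. Hence $Y=X$.

Since $l$ is surjective, $[G:A]\le n$. The deficiency $1-|B|/[G:A]$ is a non-negative integral multiple of $1/[G:A]$ and is less than $1/n$, so it vanishes. Thus $s_0$ is an exact solution on $X$.

We next show that the order $1/n$ cannot be improved. Let $q\ge3$ be a prime power and let $G$ be the affine group of $Y=\mathbb F_q$. Let $A$ and $B$ be the stabilizers of $0$ and $1$, and define $l(\gamma0)=\gamma A$ and $r(\gamma1)=\gamma B$. The deficiency is $1/q$, and
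$$\alpha(y)t=yt,\qquad\kappa(u)t=u+(1-u)t.$$
So (2.4) is the reduction to $\mathbb F_q$ of the well-known birational solution (see [10])
$$s_0(x,y)=\Bigl(xy,\ \frac{y-xy}{1-xy}\Bigr). \tag{4.1}$$
Let $s_q$ be a permutation extending it, and let $W$ be the corresponding permutation matrix on $\mathbb C^q\otimes\mathbb C^q$. By (2.6), $\mathrm{def}(s_q)\le6/q$ and $\deg(s_q)\le2/q$.

Consider the set
$$Q=\{(x,y)\mid x\ne0,\ y\ne0,1,\ xy\ne1\},$$
whose complement has $4q-4$ elements. Write $(u,v)=s_q(x,y)$. On $Q$ we have $y=u/x$, $v\ne1$ and $u=(y-v)/(1-v)$. So both $(x,y)\mapsto(u,x)$ and $(x,y)\mapsto(v,y)$ are injective on $Q$. For any $q\times q$ matrices $a,b$, the Cauchy–Schwarz inequality then gives
$$\Bigl|\sum_{(x,y)\in Q}a_{ux}b_{vy}\Bigr|\le\|a\|_2\,\|b\|_2. \tag{4.2}$$

Let $U$ be a unitary solution of (1.1) on $K\otimes K$, with $\dim K=N$. Let $J\colon\mathbb C^q\to K$ be a contraction, and put
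$$T=(J^*\otimes J^*)\,U\,(J\otimes J).$$
By (A), the Schmidt decomposition $T=\sum_i\lambda_i\,a_i\otimes b_i$ has at most $N$ terms. Here $\lambda_i\ge0$, and the families $(a_i)$ and $(b_i)$ are orthonormal. Since $T$ is a contraction, $\sum_i\lambda_i^2=\|T\|_2^2\le q^2$. Hence $\sum_i\lambda_i\le q\sqrt N$.

In the sum $\mathrm{Tr}(W^*T)=\sum_{x,y}T_{(u,v),(x,y)}$, we use (4.2) on $Q$ and bound each remaining entry by $1$. This gives
$$|\mathrm{Tr}(W^*T)|\le(\sqrt N+4)\,q. \tag{4.3}$$

When $J$ is an isometry,
$$\|U(J\otimes J)-(J\otimes J)W\|_2^2=2q^2-2\,\mathrm{Re}\,\mathrm{Tr}(W^*T).$$
When $U$ is the matrix of an exact solution $s'$ on a set $Z$, take $Je_x=e_x$ for $x\in Z$ and $Je_x=0$ otherwise. Then $\mathrm{Tr}(W^*T)$ counts the pairs on which $s'$ and $s_q$ agree. Combining these with (4.3), we reach the main result.

**Theorem 4.1.** (1) *There are absolute constants $c,C>0$ with the following property. If $|X|=n$ and $s\in\mathrm{Sym}(X^2)$ satisfies $\mathrm{def}(s)\le\varepsilon$ and $\deg(s)\le\varepsilon$ with $\varepsilon\le c/n$, then $\partial(s,s')\le C\varepsilon$ for an exact solution $s'$ on $X$.*

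(2) *For every prime power $q\ge3$, the permutation $s_q$ of $\mathbb F_q^2$ has defect at most $6/q$ and degeneracy at most $2/q$. It agrees with any exact solution on a set of $N$ elements on at most $(\sqrt N+4)q$ of its $q^2$ arguments.*

(3) *The matrix $W$ of $s_q$ satisfies*
$$q^{-3}\,\|W_{23}W_{13}W_{12}-W_{12}W_{23}\|_2^2\le\frac{12}{q}.$$
*Every unitary solution $U$ of (1.1) on $K\otimes K$ and every isometry $J\colon\mathbb C^q\to K$ satisfy*
$$q^{-2}\,\|U(J\otimes J)-(J\otimes J)W\|_2^2\ \ge\ 2-\frac{2\bigl(\sqrt{\dim K}+4\bigr)}{q}.$$

*In particular, the pentagon equation is unstable in both metrics, even if the dimension may be enlarged from $q$ to $o(q^2)$.*

*Example.* Let $\Lambda$ be a finite ring, not necessarily commutative. Take for $G$ the group of maps $t\mapsto at+b$ with $a\in\Lambda^\times$ and $b\in\Lambda$, and for $A,B$ the stabilizers of $0,1\in Y=\Lambda$. Then
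$$s_0(x,y)=\bigl(yx,\ (1-yx)^{-1}(y-yx)\bigr),\qquad\eta=1-|\Lambda^\times|/|\Lambda| .$$
So any sequence of finite rings in which almost all elements are units yields approximate solutions. The rings $M_d(\mathbb F_q)$ with $q\to\infty$ form such a sequence.

## References

1. G. Arzhantseva and L. Păunescu, *Almost commuting permutations are near commuting permutations*, J. Funct. Anal. 269 (2015).
2. S. Baaj and G. Skandalis, *Unitaires multiplicatifs et dualité pour les produits croisés de $C^*$-algèbres*, Ann. Sci. École Norm. Sup. 26 (1993).
3. S. Baaj and G. Skandalis, *Transformations pentagonales*, C. R. Acad. Sci. Paris Sér. I 327 (1998).
4. O. Becker and M. Chapman, *Stability of approximate group actions: uniform and probabilistic*, J. Eur. Math. Soc. 25 (2023).
5. M. Blum, M. Luby and R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993).
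6. I. Colazzo, E. Jespers and Ł. Kubat, *Set-theoretic solutions of the pentagon equation*, Comm. Math. Phys. 380 (2020).
7. I. Colazzo, J. Okniński, A. Van Antwerpen and C. Verwimp, *Bijective solutions to the pentagon equation*, preprint (2024).
8. A. Davydov, *Pentagon equation and matrix bialgebras*, Comm. Algebra 29 (2001).
9. W. T. Gowers and J. Long, *Partial associativity and rough approximate groups*, Geom. Funct. Anal. 30 (2020).
10. R. Kashaev and S. Sergeev, *On pentagon, ten-term, and tetrahedron relations*, Comm. Math. Phys. 195 (1998).
11. A. Kitaev, *Almost-idempotent quantum channels and approximate $C^*$-algebras*, preprint (2024).
12. G. Kun and A. Thom, *Inapproximability of actions and Kazhdan's property (T)*, preprint (2019).
13. G. Militaru, *Heisenberg double, pentagon equation, structure and classification of finite-dimensional Hopf algebras*, J. London Math. Soc. 69 (2004).
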